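\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\mGHto}{\xrightarrow{\mathrm{mGH}}}
\newcommand{\VFto}{\xrightarrow{\mathcal{VF}}}

\begin{document}

\title[Optimal Hypotheses and Sharp Rates]{From Volume Convergence to Geometric Convergence: Optimal Hypotheses and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen and Sormani proved that metric tensors on a closed $m$-manifold with $(1-1/j)g_0\le g_j\le Kg_0$ and $\vol_j(M)\to\vol_0(M)$ converge to $g_0$ in the measured Gromov-Hausdorff and volume preserving intrinsic flat sense. We remove both pointwise bounds. The lower bound is replaced by a lower bound on distances up to an additive error $o(1)$, the upper bound by an optimal integrability condition, and $g_0$ need only be continuous. For manifolds of varying topology we give conditions that are necessary as well as sufficient. When $g_0$ is smooth we find the sharp rates: errors of size $\eps$ in distance and volume give intrinsic flat distance $O(\eps^{2/(m+1)})$, with no bound on the diameter, and distortion $O(\eps^{1/m})$ off a set of volume $O(\eps)$.
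\end{abstract}

\maketitle

\section{Introduction}

Stability problems in geometry often produce a sequence of Riemannian manifolds $M_j$, a candidate limit $M_0$, and only a few estimates comparing them. Typically these are an integral estimate, such as convergence of volume, and a one-sided estimate on lengths. One would like to deduce measured Gromov-Hausdorff (mGH) convergence, which controls all distances, or at least volume preserving intrinsic flat ($\mathcal{VF}$) convergence, which lets thin regions disappear. Both notions are recalled in Section~\ref{sec:review}. Throughout, manifolds are smooth, closed, connected, oriented and of dimension $m\ge2$, and metric tensors are only continuous unless we call them smooth.

Allen and Sormani \cite[Theorem 1.2]{AS} obtained both kinds of convergence for $M_j=(M,g_j)$ and a smooth $M_0=(M,g_0)$, assuming
\begin{equation}\label{eq:AS}
(1-1/j)\,g_0\le g_j\le Kg_0
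\end{equation}
together with volume convergence or $L^p$ convergence of the tensors. Later work relaxed the upper bound. Allen, Perales and Sormani \cite{APS} showed that a diameter bound suffices for $\mathcal{VF}$ convergence, and Allen and Perales \cite{AP} treated manifolds with boundary. Allen \cite{Al} recovered both conclusions from a bound on $g_j$ in $L^{p/2}$ with $p>m$. Allen and Bryden \cite{AB} and Allen and Naples \cite{AN} proved almost everywhere convergence of distances under weaker integrability, and \cite{AN} asks how far the smoothness of $g_0$ can be relaxed. These convergence theorems are qualitative, and all of them bound $g_j$ from below as a tensor.

Our goal is to find the weakest hypotheses and the best rates. Some lower bound is needed, because of the cinched spheres in \cite[Example 3.1]{AS}. We show that it is enough to bound the distance functions from below up to a small additive error. This is a strictly larger setting: the tori in Example~\ref{ex:honey} satisfy such a bound, but no choice of diffeomorphisms makes them satisfy the lower bound in \eqref{eq:AS}. Example~\ref{ex:spline} shows that our replacement for the upper bound is optimal, and Examples~\ref{ex:GHrate} and~\ref{ex:lens} do the same for our rates.

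For a metric $g$ on $M$, let $\Lambda_g(q)=\max\{|v|_g: v\in T_qM,\ |v|_{g_0}=1\}$. This function is comparable to $|g|_{g_0}^{1/2}$.

\begin{thm}\label{thm:fixed}
Let $g_j$ and $g_0$ be continuous metrics on $M$. Suppose that
\begin{equation}\label{eq:L}
\liminf_{j\to\infty}d_j(q_1,q_2)\ge d_0(q_1,q_2)
\end{equation}
for a dense set of pairs $(q_1,q_2)\in M\times M$, and that
\begin{equation}\label{eq:U}
\lim_{T\to\infty}\ \limsup_{j\to\infty}\int_T^\infty\vol_0(\{\Lambda_{g_j}>t\})^{1/m}\,dt=0 .
\end{equation}
If $g_j\to g_0$ in measure, or if $\limsup_j\vol_j(M)\le\vol_0(M)$, then $d_j\to d_0$ uniformly, $M_j\mGHto M_0$ and $M_j\VFto M_0$.
\end{thm}

Condition \eqref{eq:L} and the volume bound are necessary for the conclusion. Condition \eqref{eq:U} is the weakest possible upper bound on the distribution functions of the $\Lambda_{g_j}$ (Example~\ref{ex:spline}). By H\"older's inequality it holds if $\Lambda_{g_j}^m\log^a(e+\Lambda_{g_j})$ is bounded in $L^1$ for some $a>m-1$. So Theorem~\ref{thm:fixed} contains the convergence theorems of \cite{AS} and \cite{Al}.

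The same method characterizes the conclusion of \cite{AS}, even when the topology varies. For $\eps>0$, call a continuous map $F:(N,d)\to M_0$ \emph{$\eps$-short} if
\[
d_0(F(x),F(y))\le d(x,y)+\eps\qquad\text{for all }x,y\in N .
\]

\begin{thm}\label{thm:iff}
For continuous Riemannian manifolds $M_j$ and $M_0$, consider the following conditions.
\begin{itemize}
\item[(a)] For large $j$ there are $\eps_j$-short maps $F_j:M_j\to M_0$ of degree one, with $\eps_j\to0$.
\item[(b)] $\limsup_j\vol(M_j)\le\vol(M_0)$.
\item[(c)] $\liminf_j\inf_{x\in M_j}\vol_j(B(x,r))>0$ for every $r>0$.
\end{itemize}
Conditions {\rm(a)} and {\rm(b)} imply $M_j\VFto M_0$. All three conditions hold if and only if $M_j\mGHto M_0$ and $M_j\VFto M_0$.
\end{thm}

The first assertion strengthens the theorem of \cite{APS}: it needs no diffeomorphism, no Lipschitz bound and no diameter bound. In particular, on a fixed manifold, uniform convergence of distances and convergence of volume always imply $\mathcal{VF}$ convergence.

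For a smooth limit we obtain rates.

\begin{thm}\label{thm:rates}
Let $M_0=(M,g_0)$ be smooth. There are $\eps_0,C>0$, depending only on $M_0$, with the following property. Let $0<\eps\le\eps_0$, let $N$ be a continuous Riemannian manifold with $\vol(N)\le\vol(M_0)+\eps$, and let $F:N\to M_0$ be an $\eps$-short map of degree one.
\begin{itemize}
\item[(i)] We have $|\vol(N)-\vol(M_0)|\le C\eps$ and
\[
d_{\mathcal F}(N,M_0)\le C\eps^{2/(m+1)} .
\]
\item[(ii)] There is a Borel set $W\subset N$ with $\vol(N\setminus W)\le C\eps$ such that $F:W\to M_0$ is a $C\eps^{1/m}$-almost isometry.
\item[(iii)] Suppose that $N=(M,g)$, that $F$ is the identity, and that $\|\Lambda_g\|_{L^p(M_0)}\le K$ for some $p\in(m,\infty]$. Then, with $\eps_0$ and $C$ depending also on $p$ and $K$,
\[
\sup_{M\times M}|d_g-d_0|\le C\eps^{\vartheta},\qquad \vartheta=\frac{1/m-1/p}{1-1/p}.
\]
\end{itemize}
None of the exponents $2/(m+1)$, $1/m$ and $\vartheta$ can be increased.
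\end{thm}

For instance, under \eqref{eq:AS} we get, for $j$ large and volumes close,
\[
d_{GH}(M_j,M_0)\le C\big(1/j+|\vol_j(M)-\vol_0(M)|\big)^{1/m}.
\]
We prove the optimality of (ii) and (iii) for every smooth $M_0$, and that of (i) for a flat torus in each dimension.

The closest precedent for additive errors is in the work of Ivanov. He proved lower semicontinuity of volume under almost isometries of nonzero degree \cite{Iv97}. He also proved Gromov-Hausdorff stability for fillings of Euclidean domains, under hypotheses analogous to (a)--(c) \cite{Iv11}. Our first step, which builds an almost volume non-increasing map out of distance-like functions, follows the method of Burago and Ivanov \cite{BI,Iv11}; see also Gromov \cite{Gr}. Estimating distances by the coarea formula on a family of curves is the idea of \cite[Theorem 4.4]{AS}. Spindle-shaped families and the resulting potentials appear in \cite{Al,AB}. Our flat estimate refines the use of a good set in \cite{APS}. For $1$-Lipschitz maps, the underlying rigidity statement has been extended to integral currents in \cite{BCS,DP,Zu}; we do not use those results. The main new ingredient is Theorem~\ref{thm:key}, a pointwise distance estimate for $\eps$-short maps which is linear in the volume excess.

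Section~\ref{sec:review} contains the definitions and two standard estimates. Section~\ref{sec:ex} contains the examples. The three theorems are proved in Section~\ref{sec:proof}.

\section{Review}\label{sec:review}

We write $d,d_j,d_0$ and $\vol,\vol_j,\vol_0$ for the distances and volume measures of $N,M_j,M_0$. The underlying manifold of $M_0$ is always $M$, and subsets carry the restricted distance. For a smooth map $\Phi$, we write $|d\Phi|$ for the Hilbert-Schmidt norm and $J\Phi$ for the signed Jacobian. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $M_0$ and may change from line to line. We freely use McShane's theorem that a real Lipschitz function on a subset of a metric space extends with the same constant.

\subsection{Measured Gromov-Hausdorff Convergence}

The distortion of a map $f$ between metric spaces is
\[
\dis f=\sup_{x,y}|d(f(x),f(y))-d(x,y)| .
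\]
The map is a $\delta$-almost isometry if $\dis f\le\delta$ and its image is $\delta$-dense. In that case the Gromov-Hausdorff distance between the spaces is at most $2\delta$ \cite[Corollary 7.3.28]{BBI}. Following Fukaya \cite{Fu}, we write $M_j\mGHto M_0$ if there are Borel $o(1)$-almost isometries $f_j:M_j\to M_0$ with $f_{j\#}\vol_j\to\vol_0$ weakly. Since metric spheres in $M_0$ are null sets, this gives the convergence of volumes of balls required in \cite{AS}.

\subsection{Intrinsic Flat Convergence}

Suppose that $N_1$ and $N_2$ lie in a complete metric space $Z$ with their distances preserved. Their flat distance $d_F^Z(N_1,N_2)$ is the infimum of $\mass(A)+\mass(B)$ over integral currents in the sense of \cite{AK} with $\cur{N_1}-\cur{N_2}=A+\partial B$. The intrinsic flat distance $d_{\mathcal F}(N_1,N_2)$ of Sormani and Wenger \cite{SW} is the infimum of $d_F^Z$ over all such embeddings. We write $M_j\VFto M_0$ if $d_{\mathcal F}(M_j,M_0)\to0$ and $\vol(M_j)\to\vol(M_0)$.

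We need two consequences of the definition of mass. First, let $X$ be a compact oriented Riemannian $k$-manifold, possibly with corners, and let $G:X\to Z$ be Lipschitz. If $|d(\pi_1\circ G)\wedge\dots\wedge d(\pi_k\circ G)|\le\theta$ almost everywhere for all $1$-Lipschitz functions $\pi_i$, then
\begin{equation}\label{eq:mass}
\mass(G_\#\cur X)\le\int_X\theta .
\end{equation}
Second, for Lipschitz functions $f,\pi_1,\dots,\pi_m$ on $Z$, with $d\pi=d\pi_1\wedge\dots\wedge d\pi_m$,
\begin{equation}\label{eq:test}
\Big|\int_{N_1}f\,d\pi-\int_{N_2}f\,d\pi\Big|\le(\sup|f|+\Lip f)\prod_i\Lip(\pi_i)\ d_F^Z(N_1,N_2).
\end{equation}

\begin{lem}\label{lem:near}
Let $\pi:V\to\R^m$ be an oriented chart of $N_1$, and let $\chi:N_1\to[0,1]$ have compact support in $V$. Suppose that $\chi$ and the $\pi_i$ are $K$-Lipschitz, with $K\ge1$. Then $u=\min\{1,\dist_Z(\cdot,N_2)\}$ satisfies
\[
\int_V\chi u\,d\pi\le3K^{m+1}d_F^Z(N_1,N_2).
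\]
\end{lem}

\begin{proof}
Extend $\chi$ and the $\pi_i$ to $Z$, keeping $0\le\chi\le1$. Apply \eqref{eq:test} to $f=\chi u$, which vanishes on $N_2$.
\end{proof}

\subsection{From Integrability of Tensors to Continuity of Distances}

The next lemma is Stein's borderline form of Morrey's inequality \cite{St}, applied to a distance function.

\begin{lem}\label{lem:stein}
If $g$ and $g_0$ are continuous metrics on $M$ and $d_0(q_1,q_2)\le r$, then
\[
d_g(q_1,q_2)\le C\int_0^\infty\min\big\{r,\vol_0(\{\Lambda_g>t\})^{1/m}\big\}\,dt .
\]
\end{lem}

\begin{proof}
Subdividing a shortest path into boundedly many pieces, we may assume that $q_1,q_2$ lie in a ball $B$ of radius at most $Cr$ in a chart of a fixed finite atlas. The Lipschitz function $u=d_g(q_1,\cdot)$ satisfies $|du|_{g_0}\le\Lambda_g$ almost everywhere. By \cite[Lemma 7.16]{GT}, its mean $u_B$ satisfies
\[
|u(q_i)-u_B|\le C\int_B|q_i-y|^{1-m}\Lambda_g(y)\,dy .
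\]
Now write $\Lambda_g=\int_0^\infty1_{\{\Lambda_g>t\}}\,dt$, and use $\int_A|q_i-y|^{1-m}dy\le C|A|^{1/m}$ for $A=B\cap\{\Lambda_g>t\}$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Distances Bounded Below but Tensors Not}

The first example hides a cheap hexagonal network inside expensive walls. Paths in the network must zigzag, so it provides no shortcuts at large scales. It nevertheless obstructs almost $1$-Lipschitz maps.

\begin{ex}\label{ex:honey}
For $m\ge3$ there are a flat torus $M_0$ and smooth metrics $g_j=f_j^2g_0$ with
\[
9/10\le f_j\le K,\qquad f_j\to1\text{ in }L^1,\qquad d_j\ge d_0-6/j .
\]
So Theorem~\ref{thm:fixed} applies. However, no subsequence admits $(1+o(1))$-Lipschitz maps $M_j\to M_0$ of nonzero degree.
\end{ex}

\begin{proof}
Let $\Gamma\subset\R^2\times\{0\}\subset\R^m$ be the regular hexagonal graph with unit edges, with period lattice $\mathcal L$ and path distance $d_\Gamma$. Two consecutive edges span a distance $\sqrt3$, so vertices satisfy $|v-v'|\le\frac{\sqrt3}2d_\Gamma(v,v')+1$. For a unit vector $\xi\in\R^m$, define on the vertices
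\[
u_\xi(v)=\inf_{v'}\big\{\xi\cdot v'+\tfrac{\sqrt3}2d_\Gamma(v,v')\big\}\in[\xi\cdot v-1,\ \xi\cdot v].
\]
Extend $u_\xi$ to be constant on the first and last hundredth of each edge, and affine in between. Then extend it to the $10^{-3}$-neighborhood $V$ of $\Gamma$ by nearest point projection. The projection is ambiguous only where $u_\xi$ is locally constant. On $V$ we have $|du_\xi|\le\sqrt3/1.96<9/10$ and $|u_\xi-\xi\cdot x|\le3$.

Take a smooth $\mathcal L$-periodic cutoff $\chi$, supported in $V$ and equal to $1$ on a smaller periodic neighborhood $V'$ of $\Gamma$. Put $w_\xi=\chi\,(u_\xi-\xi\cdot x)$. Then $|\xi+\nabla w_\xi|$ is at most $9/10$ on $V'$, at most $K=1+3\sup|d\chi|$ on $V$, and equal to $1$ elsewhere. Choose a smooth $\mathcal L$-periodic $f:\R^m\to[9/10,K]$ with $f=9/10$ on $\Gamma$, $f=K$ on $V\setminus V'$, $f\ge1$ off $V$, and $f=1$ at distance at least $1/2$ from $\Gamma$. Then $|\xi+\nabla w_\xi|\le f$ for every $\xi$.

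Let $M_0=\R^m/(\mathcal L\oplus\mathbb Z^{m-2})$. For $j\ge2$, set $f_j(x)=f(jx)$ on the slab $\R^2\times[-\frac12,\frac12]^{m-2}$ and extend periodically. Extend $w_\xi(jx)$ in the same way. The function $\xi\cdot x+w_\xi(jx)/j$ is $1$-Lipschitz on the universal cover of $M_j$ and lies within $3/j$ of $\xi\cdot x$. As $\xi$ is arbitrary, $d_j\ge d_0-6/j$. Also $f_j=1$ off a set of volume $O(j^{2-m})$.

Suppose that maps as in the statement exist. Lift them to $x\mapsto A_jx+U_j(x)$, where $A_j$ is linear and preserves the lattice, $|\det A_j|\ge1$, and $U_j$ is periodic. For a lattice vector $v$, the average $g_j$-length of the straight loops in the class $v$ tends to $|v|$. Hence $|A_jv|\le(1+o(1))|v|$. Along a subsequence, $A_j$ is therefore a fixed matrix $A$ of norm at most one, and $A$ must be orthogonal.

Let $e$ run over the edges of $\Gamma/j$ in the torus, with endpoints $e_\pm$ and unit direction $\tau_e$. The three outgoing directions at each vertex sum to zero, so
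\[
\sum_e A\tau_e\cdot\big(Ae_++U_j(e_+)-Ae_--U_j(e_-)\big)=\sum_e|e| .
\]
Thus some edge has an image of length at least $|e|$. Its $g_j$-length is $\frac9{10}|e|$, so the Lipschitz constant is at least $10/9$, a contradiction.
\end{proof}

\subsection{Without the Integrability Hypothesis}

In this subsection and the next, $g_0$ is any smooth metric, $o$ is one of two points realizing $\diam(M_0)$, and $\rho=d_0(o,\cdot)$. Let $R$ be small, let $b\ge0$ be smooth with support in $(0,R)$, and let $a=\int b$. The metric
\[
g_b=g_0+\big((1+b(\rho))^2-1\big)\,d\rho^2\ \ge\ g_0
\]
has $\Lambda_{g_b}=1+b(\rho)$, which is also its volume density. It increases by $a$ the distance from $o$ to every point outside $B(o,R)$. Hence
\begin{equation}\label{eq:spline}
\vol_{g_b}(M)\le\vol_0(M)+CR^{m-1}a,\qquad\diam(M,g_b)\ge\diam(M_0)+a .
\end{equation}
In particular $d_{GH}((M,g_b),M_0)\ge a/2$.

\begin{ex}\label{ex:spline}
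Let $g_j$ be any sequence of metrics for which \eqref{eq:U} fails. Then there are smooth metrics $\tilde g_j\ge g_0$ with $\vol_{\tilde g_j}(M)\to\vol_0(M)$ and
\[
\vol_0(\{\Lambda_{\tilde g_j}>t\})\le\vol_0(\{\Lambda_{g_j}>t\})\qquad\text{for all }t\ge1,
\]
such that $(M,\tilde g_j)$ does not converge to $M_0$ in the Gromov-Hausdorff sense.
\end{ex}

\begin{proof}
Fix $c>0$ with $\vol_0(B(o,cs))\le s^m$ for all $s>0$, and put $R_j(t)=c\vol_0(\{\Lambda_{g_j}>t\})^{1/m}$. There is $a>0$ such that, along a subsequence, $\int_{T_j}^\infty R_j\ge2a$ for some $T_j\to\infty$. Let $\rho_j=2a/(T_j-1)$, and let $\bar b_j(s)$ be the length of the interval $\{t\ge1:R_j(t)>s\}$. Then
\[
\int_0^{\rho_j}\bar b_j(s)\,ds=\int_1^\infty\min\{R_j(t),\rho_j\}\,dt\ge2a .
\]
For the inequality, integrate over $[T_j,\infty)$ if $R_j(T_j)\le\rho_j$, and over $[1,T_j]$ otherwise.

Since $\bar b_j$ is monotone, there is a smooth $b_j$ supported in $(0,\rho_j)$ with $0\le b_j\le\bar b_j$ and $\int b_j=a$. Take $\tilde g_j=g_{b_j}$ for large $j$ in the subsequence, and $\tilde g_j=g_0$ otherwise. For $t\ge1$ we have $\{\Lambda_{\tilde g_j}>t\}\subset B(o,R_j(t))$. The other claims follow from \eqref{eq:spline}.
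\end{proof}

\subsection{Slow Convergence of Distances}

\begin{ex}\label{ex:GHrate}
The exponents in Theorem~\ref{thm:rates}{\rm(ii)} and {\rm(iii)} are attained by smooth metrics $g\ge g_0$, with $F$ the identity. In {\rm(iii)} the exponent is also optimal for $d_{GH}$.
\end{ex}

\begin{proof}
For (iii), take $g_b$ with $a=R^{1-m/p}$ and $b\le2a/R$. Then $\Lambda_{g_b}$ is bounded in $L^p$ as $R\to0$. By \eqref{eq:spline} the hypotheses hold with $\eps=CR^{m-m/p}$, and $a=c\eps^\vartheta$.

For (ii), suppose that we may discard a set of volume $A\eps$, for a fixed $A$. Take $g=(1+b(\rho))^2g_0$, where $b$ is supported in $(R,2R)$, $0\le b\le2\theta\le1$ and $\int b=\theta R$. The hypotheses hold with $\eps=C\theta R^m$. Fix $\theta$ so small that $A\eps<\vol_0(B(o,R))$ for all small $R$. Then $W$ contains points $x\in B(o,R)$ and $y\notin B(o,2R)$. They satisfy $d_g(x,y)\ge d_0(x,y)+\theta R$, and $\theta R$ is a fixed multiple of $\eps^{1/m}$.
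\end{proof}

\subsection{Slow Intrinsic Flat Convergence}

\begin{ex}\label{ex:lens}
Let $M_0=\R^m/(100\mathbb Z)^m$. For small $\theta>0$ let $N=(M,f^2g_0)$, where $f$ is smooth, $1\le f\le1+\theta$, $f=1+\theta$ on $B(0,\theta)$, and $f=1$ off $B(0,2\theta)$. Then
\[
\vol(N)\le\vol(M_0)+C\theta^{m+1}\qquad\text{and}\qquad d_{\mathcal F}(N,M_0)\ge c\theta^2 .
\]
\end{ex}

\begin{proof}
The volume bound is immediate. Let $\bar y_1,\dots,\bar y_m$ be the points $e_2$ and $e_2+e_i$ for $i\ne2$. Let $x$ and $y_i$ range over small fixed balls about $e_1$ and $\bar y_i$. For small $\theta$, all segments joining two of the points $x,-x,y_1,\dots,y_m$ miss $B(0,2\theta)$, except $[x,-x]$. So their mutual distances in $N$ are Euclidean, except $d(x,-x)$.

A path in $\R^m$ from $x$ to $-x$ that meets $B(0,\theta/2)$ gains at least $\theta^2$ in length. Any other such path crosses $x^\perp$ at distance at least $\theta/2$ from the origin. The segment gains at most $4\theta^2$. Hence $\delta=d(x,-x)^2-4|x|^2$ lies between $c\theta^2$ and $C\theta^2$.

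For $m+2$ points with mutual distances $d_{ik}$, $0\le i,k\le m+1$, let
\[
\Delta=\det\big[\tfrac12(d_{0i}^2+d_{0k}^2-d_{ik}^2)\big]_{i,k=1}^{m+1}.
\]
For points of $\R^m$ this is a Gram determinant, and it vanishes. For our points in $N$, take $y_1$ as the point with index $0$. Let $D$ be the Gram determinant of the vectors $y_i-y_1$, $i\ge2$. Let $h_\pm\approx1$ be the distances from $\pm x$ to the affine span of the $y_i$. Taking a Schur complement gives
\[
\Delta=D\big(h_+^2h_-^2-(h_+h_--\delta/2)^2\big)\ge c\theta^2 .
\]

Now suppose that $d_F^Z(N,M_0)<\beta$ in some $Z$, where we may assume $\beta$ small. Since $d\ge d_0$, Lemma~\ref{lem:near} gives $\int_{B(0,5)}u\,dx\le3\beta$ for the function $u=\min\{1,\dist_Z(\cdot,M_0)\}$ on $N$. By averaging, we can choose $x$ and the $y_i$ with $u(x)+u(-x)\le C\beta$ and $u(y_i)\le C\beta$. The nearest points in $M_0$ then lie in a Euclidean ball of radius $10$, so they have $\Delta=0$. Since $\Delta$ is a polynomial in the distances, $c\theta^2\le C\beta$.
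\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proof}

We first replace an $\eps$-short map by a smooth map which almost does not increase volume. The volume bound then forces it to almost preserve the volume measure. From this we deduce a pointwise estimate on distances, and then the intrinsic flat estimate.

\subsection{From Short Maps to Jacobian Bounds}

\begin{lem}\label{lem:lift}
Let $F:N\to M_0$ be $\eps$-short and let $\phi:M\to\R$ be $\lambda$-Lipschitz, with $\lambda>0$. Then there is a smooth $\hat\phi:N\to\R$ with
\[
|d\hat\phi|\le\lambda\qquad\text{and}\qquad|\hat\phi-\phi\circ F|\le2\lambda\eps .
\]
\end{lem}

\begin{proof}
The function $u(x)=\min_y\{\phi(F(y))+\lambda d(x,y)\}$ is $\lambda$-Lipschitz, and $\phi\circ F-\lambda\eps\le u\le\phi\circ F$. Mollify $u$ in charts and patch with a partition of unity. Since the metric is continuous, this gives smooth $u_k\to u$ uniformly with $|du_k|\le\lambda+o(1)$. Multiplying by constants that tend to $1$, we may assume $|du_k|\le\lambda$. Take $k$ large.
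\end{proof}

\begin{prop}\label{prop:straight}
Let $g_0$ be smooth and let $\eps$ be small in terms of $M_0$. Every $\eps$-short map $F:N\to M_0$ is homotopic to a smooth map $\Phi$ with
\[
\sup_N d_0(\Phi,F)\le C\eps\qquad\text{and}\qquad|d\Phi|^2\le m+C\eps .
\]
\end{prop}

\begin{proof}
We first find smooth $1$-Lipschitz functions $\phi_1,\dots,\phi_n$ and smooth weights $w_a\ge0$ on $M$ with
\begin{equation}\label{eq:nash}
g_0=\sum_aw_a\,d\phi_a^2,\qquad\sum_aw_a=m .
\end{equation}
This is Nash's decomposition into primitive metrics \cite{Na}, carried out with distance functions.

Let $\ell$ be a third of the injectivity radius. Let $\beta$ be smooth, with $0\le\beta'\le1$, $\beta'=1$ near $\ell$, and $\beta'$ supported in $(0,2\ell)$. For a unit vector $\xi\in T_qM$, the function $\beta(d_0(\cdot,\exp_q(-\ell\xi)))$ is smooth and $1$-Lipschitz. Its gradient is $\xi$ at $q$ and has unit length near $q$. Let $\xi$ run over the $m(m+1)/2$ edge directions of a regular simplex. The squares of the dual covectors form a basis of the symmetric $2$-tensors, and by symmetry their sum is a positive multiple of $g_0(q)$. So near $q$ the metric is a combination of the corresponding $d\phi_a^2$ with smooth positive coefficients. A partition of unity gives the first identity in \eqref{eq:nash}, with $|d\phi_a|=1$ wherever $w_a>0$. Its trace is the second identity. Adding functions with weight zero, we may assume that $\iota=(\phi_a):M\to\R^n$ is an embedding.

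Define $P_q:\R^n\to T_qM$ by $P_qv=\sum_aw_a(q)v_a\nabla\phi_a(q)$. By \eqref{eq:nash}, $P_q\circ d\iota_q$ is the identity, and
\[
|P_qv|^2=\sum_aw_av_a\,d\phi_a(P_qv)\le\Big(\sum_aw_av_a^2\Big)^{1/2}|P_qv| .
\]
The kernels of the $P_q$ form a smooth complement to the tangent bundle of $\iota(M)$. The tubular neighborhood theorem gives a smooth map $\Pi$ from a neighborhood of $\iota(M)$ to $M$ with $\Pi(\iota(q))=q$ and $d\Pi_{\iota(q)}=P_q$. For $y$ near $\iota(q)$ it satisfies
\begin{equation}\label{eq:Pi}
|d\Pi_y(v)|^2\le\sum_aw_a(q)v_a^2+C|y-\iota(q)|\,|v|^2 .
\end{equation}

Let $\hat\iota=(\hat\phi_a)$ be given by Lemma~\ref{lem:lift}, and set $\Phi=\Pi\circ\hat\iota$. Since $|\hat\iota-\iota\circ F|\le C\eps$, the map $\Phi$ is defined, homotopic to $F$, and within $C\eps$ of $F$. Apply \eqref{eq:Pi} with $q=F(x)$, $y=\hat\iota(x)$ and $v=d\hat\iota(e_i)$, for an orthonormal basis $e_i$ of $T_xN$. Summing over $i$,
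\[
|d\Phi|^2\le\sum_aw_a(F(x))\,|d\hat\phi_a|^2+C\eps\le m+C\eps .\qedhere
\]
\end{proof}

By the arithmetic-geometric mean inequality, $|J\Phi|\le(|d\Phi|^2/m)^{m/2}\le1+C\eps$.

\subsection{From Total Volume to the Volume Measure}

Here $g_0$ need only be continuous.

\begin{lem}\label{lem:measure}
Let $\Phi:N\to M_0$ be smooth of degree one. Suppose that $|J\Phi|\le1+\delta$ and $\vol(N)\le\vol(M_0)+\delta$, where $0\le\delta\le1$. Let $\nu=\Phi_\#(|1-J\Phi|\vol)$, and let $S\subset M$ be the set of regular values with exactly one preimage. Then
\[
|\Phi_\#\vol-\vol_0|\le\nu,\qquad\vol_0(M\setminus S)\le\nu(M)\le C\delta .
\]
\end{lem}

\begin{proof}
The degree formula says that $\Phi_\#(J\Phi\,\vol)=\vol_0$, which gives the first claim. Integrating $|1-J\Phi|\le1-J\Phi+2\delta$ gives $\nu(M)\le\delta+2\delta\vol(N)$. A regular value outside $S$ has a preimage at which $J\Phi<0$. By Sard's theorem and the area formula,
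\[
\vol_0(M\setminus S)\le\int_{\{J\Phi<0\}}|J\Phi|\le\nu(M).\qedhere
\]
\end{proof}

\subsection{A Pointwise Estimate on Distances}

\begin{thm}\label{thm:key}
Let $g_0$ be smooth. There are $r_0\in(0,1)$ and $C$, depending only on $M_0$, with the following property. Let $\Phi:N\to M_0$ be a smooth $\eps$-short map of degree one with $|d\Phi|\le m$ and
\[
\Phi_\#\vol\le(1+\kappa)\vol_0+\nu,
\]
where $\kappa\in[0,1]$ and $\nu$ is a finite measure. For $32m\eps\le r\le r_0$, put
\begin{gather*}
k_r(\rho)=\min\{\rho,\ r+\sqrt r\,\rho\}^{1-m},\\
h_r(q)=r+\frac{\eps}{\sqrt r}+\int_Mk_r(d_0(q,q'))\,d\nu(q').
\end{gather*}
Then any two regular values $q_1,q_2$ of $\Phi$ satisfy
\[
\dist\big(\Phi^{-1}(q_1),\Phi^{-1}(q_2)\big)\le(1+2\kappa)\,d_0(q_1,q_2)+Ch_r(q_1)+Ch_r(q_2).
\]
\end{thm}

\begin{proof}
We may assume that $L=d_0(q_1,q_2)>0$. Let $D$ denote the left side. We will lift a spindle of curves from $q_1$ to $q_2$, using coordinates on $N$ that are almost $1$-Lipschitz, and estimate the average length of the lifts.

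\smallskip
\emph{Step 1: Fermi coordinates.}
Let $\gamma:\R\to M$ be a unit speed geodesic with $\gamma(0)=q_1$ and $\gamma(L)=q_2$. Choose a parallel orthonormal normal frame $e_i$, and put $E(t,z)=\exp_{\gamma(t)}(\sum z_ie_i(t))$ for $z\in\R^{m-1}$. Uniformly in $\gamma$ and $t$, the map $E$ is a diffeomorphism on a ball of fixed radius about $(t,0)$, and
\begin{equation}\label{eq:fermi}
E^*g_0=g_{\mathrm{Euc}}+O(|z|^2).
\end{equation}
Let $Q_w$ be the open $w$-neighborhood of $[0,L]\times\{0\}$. Suppose that two points within $w$ of $(t,0)$ and $(t',0)$, with $t,t'\in[0,L]$, have the same image. Then $|t-t'|=d_0(\gamma(t),\gamma(t'))\le4w$, so they coincide if $w$ is small. Thus $E$ is a diffeomorphism of $Q_w$ onto its image for all $w$ below a constant depending only on $M_0$.

Let $\ell$ be a third of the injectivity radius. After lowering that constant,
\begin{equation}\label{eq:Einv}
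|E^{-1}(a)-E^{-1}(b)|\le(1+Cw^2)\,d_0(a,b)
\end{equation}
whenever $a,b\in E(Q_w)$ and $d_0(a,b)\le\ell$. Indeed, geodesic segments of length at most $2\ell$ depend in a Lipschitz way on their endpoints, and $\gamma|_{[0,L]}$ is minimizing. So the segment from $a$ to $b$ stays within $Cw$ of $\gamma([0,L])$. It therefore lies in some $E(Q_{C'w})$, where \eqref{eq:fermi} applies.

\smallskip
\emph{Step 2: The spindle.}
For $t\in[0,L]$ let $\tau(t)=t(L-t)/L$. Then $|\tau'|\le1$ and $\tau\le\min\{t,L-t\}\le2\tau$. Define
\[
s(t)=\frac{r\tau}{r+\tau}+\frac{\sqrt r\,\tau}{(r+\tau)^{1/4}},\qquad
\sigma(t)=\frac{r^2}{(r+\tau)^2}+\frac{\sqrt r}{(r+\tau)^{1/4}} .
\]
Using $r\le1$ and $L\le\diam(M_0)$, one checks directly that
\begin{gather}
\tfrac12\min\{\tau,\ r+\sqrt r\,\tau^{3/4}\}\le s\le\min\{2\tau,\ C\sqrt r\},\label{eq:s}\\
|s'|\le\sigma\le2,\qquad r\le C\sigma^2,\qquad\int_0^L\sigma^2\,dt\le Cr .\label{eq:sigma}
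\end{gather}
The spindle is $P=\{(t,z):0<t<L,\ |z|<s(t)\}$, and its tips are $(0,0)$ and $(L,0)$. It is swept out by the arcs
\[
\Gamma_v=\{(t,s(t)v):0\le t\le L\},\qquad v\in\R^{m-1},\ |v|<1 .
\]
Fix $w=C\sqrt r$ such that $Q_w$ contains the closed $r$-neighborhood of $\overline P$. Take $r_0$ so small that Step 1 applies, with $1+Cw^2\le2$ in \eqref{eq:Einv}. Let $U=\Phi^{-1}(E(Q_w))$ and $X=E^{-1}\circ\Phi:U\to Q_w$. The map $X$ is proper and $|dX|\le C$.

\smallskip
\emph{Step 3: Coordinates on $N$.}
Fix a finite cover of $M$ by open sets $V_k$ of diameter at most $\ell$, and a subordinate partition of unity $\chi_k$. Let $\phi$ be a component of $E^{-1}$. By \eqref{eq:Einv}, its restriction to $V_k\cap E(Q_w)$ extends to a $(1+Cw^2)$-Lipschitz function $\phi_k$ on $M$. Apply Lemma~\ref{lem:lift} to $\phi_k$ and $\Phi$, and set $\hat\phi=\sum_k(\chi_k\circ\Phi)\hat\phi_k$. On $U$ we have $|\hat\phi-\phi\circ\Phi|\le4\eps$ and
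\[
|d\hat\phi|=\Big|\sum_k(\chi_k\circ\Phi)\,d\hat\phi_k+\sum_k(\hat\phi_k-\phi\circ\Phi)\,d(\chi_k\circ\Phi)\Big|\le1+Cr .
\]
These $m$ functions form a map $Y:U\to\R^m$ with $|Y-X|\le\delta$, where $\delta=4m\eps\le r/8$.

Let $\chi:\R^m\to[0,1]$ be smooth, equal to $1$ within distance $10r$ of the tips and to $0$ beyond distance $20r$, with $|d\chi|\le C/r$. Define
\[
\Psi=(\hat t,\hat z)=Y+\chi(X)(X-Y),\qquad\Omega=\Psi^{-1}(P).
\]
Then $|\Psi-X|\le\delta$ and $|d\Psi|\le C$. Moreover
\begin{equation}\label{eq:grad}
|d\hat t|,\ |d\hat z_i|\le1+C\sigma(\hat t)^2\qquad\text{on }\Omega .
\end{equation}
Where $X$ is farther than $20r$ from both tips, this holds because $\Psi=Y$ and $r\le C\sigma^2$. Elsewhere it holds because $\tau(\hat t)\le21r$, so that $\sigma(\hat t)\ge22^{-2}$.

\smallskip
\emph{Step 4: Lifting the arcs.}
Let $\zeta=\hat z/s(\hat t)$, a smooth map from $\Omega$ to the open unit ball of $\R^{m-1}$. Let $v$ be a regular value of $\zeta$. The set $\Psi^{-1}(\Gamma_v)$ is compact, since $X$ is proper and $|\Psi-X|\le r$. Near any point that $X$ or $\Psi$ maps to a tip, we have $\Psi=X$, and this map is a local diffeomorphism there. So $\Psi^{-1}(\Gamma_v)$ is a compact $1$-manifold with interior $\zeta^{-1}(v)$ and boundary $\Phi^{-1}(q_1)\cup\Phi^{-1}(q_2)$.

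Since $\Phi$ has degree one, $\Phi^{-1}(q_1)$ has an odd number of points. Hence some component is an arc from $\Phi^{-1}(q_1)$ to $\Phi^{-1}(q_2)$. This arc has length at least $D$, and $\Psi$ maps it onto $\Gamma_v$. By Sard's theorem this applies to almost every $v$. Let $\omega$ be the volume of the unit ball of $\R^{m-1}$. The coarea and area formulas give
\begin{equation}\label{eq:two}
\omega D\le\int_\Omega|d\zeta_1\wedge\dots\wedge d\zeta_{m-1}|,\qquad
\omega L=\int_Ps^{1-m}\le\int_\Omega s(\hat t)^{1-m}|J\Psi| .
\end{equation}

We add these inequalities, which cancels the terms of first order in $s'$. In the next computation $s$, $s'$ and $\sigma$ are evaluated at $\hat t$. Since $s\,d\zeta_i=d\hat z_i-\zeta_is'\,d\hat t$, we have
\[
s^{m-1}d\zeta_1\wedge\dots\wedge d\zeta_{m-1}=\alpha-\beta,\qquad\alpha=d\hat z_1\wedge\dots\wedge d\hat z_{m-1},
\]
where $d\hat t\wedge\beta=0$ and $|\beta|\le C\sigma$. By \eqref{eq:grad}, $|\alpha|\le1+C\sigma^2$ and
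\[
|J\Psi|=|d\hat t\wedge(\alpha+\beta)|\le|\alpha+\beta|+C\sigma^2 .
\]
The parallelogram law gives
\[
|\alpha-\beta|+|\alpha+\beta|\le2(|\alpha|^2+|\beta|^2)^{1/2}\le2+C\sigma^2 .
\]
So \eqref{eq:two} yields
\begin{equation}\label{eq:sum}
\omega(D+L)\le\int_\Omega\big(2+C\sigma(\hat t)^2\big)\,s(\hat t)^{1-m}\,d\vol .
\end{equation}

\smallskip
\emph{Step 5: Returning to $M$.}
Let $\eta(t)=3\delta/s(t)$ if $\tau(t)\ge r$, and $\eta(t)=0$ otherwise. By \eqref{eq:s},
\begin{equation}\label{eq:eta}
\eta\le1,\qquad\int_0^L\eta\,dt\le\frac{C\eps}{\sqrt r}\int_0^L\tau^{-3/4}\,dt\le\frac{C\eps}{\sqrt r}.
\end{equation}
Define $\psi(t,z)=(2+C\sigma(t)^2+C\eta(t))\,s(t)^{1-m}$ on the set
\[
\{0<t<L,\ |z|\le(1+\eta(t))s(t)\}\subset Q_w,
\]
and $\psi=0$ elsewhere. We claim that, for a suitable $C$, the integrand in \eqref{eq:sum} is at most $\psi\circ X$.

This is clear where $\Psi=X$. At any other point of $\Omega$, the point $X=(t,z)$ is farther than $10r$ from the tips, so $\Psi$ is farther than $9r$ from them. A point of $P$ is within $4\tau$ of a tip, so $\tau(\hat t)>2r$. Hence $t\in(0,L)$, $\tau(t)\ge r$ and $\sigma(\hat t)\le C\sigma(t)$. Also
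\[
|s(\hat t)-s(t)|\le2\delta\le s(t)/2 .
\]
It follows that $s(\hat t)^{1-m}\le(1+C\eta(t))s(t)^{1-m}$ and $|z|\le s(t)+3\delta$. This proves the claim.

Therefore $\omega(D+L)$ is at most the integral of $\psi\circ E^{-1}$ against $(1+\kappa)\vol_0+\nu$. By \eqref{eq:fermi}, \eqref{eq:sigma} and \eqref{eq:eta},
\begin{align*}
\int\psi\circ E^{-1}\,d\vol_0&\le(1+Cr)\,\omega\int_0^L(2+C\sigma^2+C\eta)(1+\eta)^{m-1}\,dt\\
&\le2\omega L+Cr+C\eps/\sqrt r .
\end{align*}
For the $\nu$ term, suppose that $\psi(t,z)\ne0$. Then the distance $\rho$ from $E(t,z)$ to $\{q_1,q_2\}$ is at most $2\tau+2s\le6\tau$. Since $\tau^{3/4}\ge c\tau$, \eqref{eq:s} gives $\psi(t,z)\le Cs^{1-m}\le Ck_r(\rho)$. Altogether,
\[
D+L\le2(1+\kappa)L+Ch_r(q_1)+Ch_r(q_2).\qedhere
\]
\end{proof}

We will use two bounds on $h_r$. Since $k_r(\rho)\le(\sqrt r\rho)^{1-m}$ and $m\ge2$, Fubini's theorem gives
\begin{equation}\label{eq:h1}
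\int_M(h_r-r)\,d\vol_0\le C(\eps+\nu(M))\,r^{(1-m)/2}.
\end{equation}
Next let $I_r(q)=\int_{B(q,r)}d_0(q,q')^{1-m}\,d\nu(q')$. Since $k_r(\rho)\le r^{1-m}$ for $\rho\ge r$,
\begin{equation}\label{eq:h2}
h_r\le r+(\eps+\nu(M))\,r^{1-m}+I_r,\qquad\int_MI_r\,d\vol_0\le Cr\,\nu(M).
\end{equation}

\subsection{From Distance Estimates to Intrinsic Flat Estimates}

The next lemma needs neither smooth metrics nor a diameter bound.

\begin{lem}\label{lem:flat}
Let $\Phi:N\to M_0$ be smooth of degree one with $|d\Phi|\le m$. Let $H:N\to[0,\infty]$ be a Borel function such that
\[
|d(x,y)-d_0(\Phi(x),\Phi(y))|\le H(x)+H(y)\qquad\text{for all }x,y\in N .
\]
Then $d_{\mathcal F}(N,M_0)\le C\int_N\min\{H,1\}\,d\vol$, where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the integral. If $H\equiv\infty$, use $d_{\mathcal F}(N,M_0)\le\vol(N)+\vol(M_0)\le C\vol(N)$. Otherwise define the distance from $x\in N$ to $q\in M$ as
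\[
\inf_{y\in N}\{d(x,y)+H(y)+d_0(\Phi(y),q)\}.
\]
By the hypothesis, this extends $d$ and $d_0$ to a pseudometric on $N\sqcup M$. The Kuratowski embedding gives distance preserving maps $\varphi:N\to\ell^\infty$ and $\varphi_0:M\to\ell^\infty$ such that
\[
\rho(x):=\|\varphi(x)-\varphi_0(\Phi(x))\|\le H(x).
\]

The function $\rho$ is $(m+1)$-Lipschitz. Choose a smooth $\tilde\rho$ with $|\tilde\rho-\rho|<1$ and $|d\tilde\rho|\le m+1$, as in the proof of Lemma~\ref{lem:lift}. The set $\{\tilde\rho>2\}$ has volume at most $\mathcal I$. By the coarea formula, $\tilde\rho$ has a regular value $a\in(2,3)$ for which $\Omega=\{\tilde\rho\le a\}$ satisfies
\[
\operatorname{Area}(\partial\Omega)\le C\mathcal I,\qquad\vol(N\setminus\Omega)\le\mathcal I,\qquad\rho\le4\min\{H,1\}\text{ on }\Omega .
\]
Let $G(t,x)=(1-t)\varphi(x)+t\varphi_0(\Phi(x))$. Since $\Phi_\#\cur N=\cur M$,
\begin{align*}
\varphi_{0\#}\cur M-\varphi_\#\cur N={}&\partial G_\#\cur{[0,1]\times\Omega}+G_\#\cur{[0,1]\times\partial\Omega}\\
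&+(\varphi_0\circ\Phi)_\#\cur{N\setminus\Omega}-\varphi_\#\cur{N\setminus\Omega}.
\end{align*}
The map $G$ is $m$-Lipschitz in $x$ and has speed $\rho(x)$ in $t$. By \eqref{eq:mass}, the two pushforwards by $G$ have masses at most $C\int_\Omega\rho$ and $C\int_{\partial\Omega}\rho$. The last two currents have mass at most $C\vol(N\setminus\Omega)$. Each of these bounds is at most $C\mathcal I$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $\Phi$ be given by Proposition~\ref{prop:straight}. For small $\eps$ it is $C\eps$-short, with $|d\Phi|\le m$ and $|J\Phi|\le1+C\eps$. Lemma~\ref{lem:measure} gives $\nu$ and $S$ with $\vol_0(M\setminus S)\le\nu(M)\le C\eps$, and it gives the volume estimate in (i). Theorem~\ref{thm:key} applies with $\kappa=0$, with $C\eps$ in place of $\eps$, and for $C'\eps\le r\le r_0$. In each case below $r=\eps^a$ with $0<a<1$, so $r$ lies in this range when $\eps_0$ is small.

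(i) Let $r=\eps^{2/(m+1)}$. Put $H=Ch_r\circ\Phi$ on $\Phi^{-1}(S)$, and $H=\infty$ elsewhere. The hypothesis of Lemma~\ref{lem:flat} holds: one inequality is Theorem~\ref{thm:key}, and the other holds because $\Phi$ is $C\eps$-short and $h_r\ge r$. By Lemma~\ref{lem:measure} and \eqref{eq:h1},
\[
\int_N\min\{H,1\}\le C\int_Mh_r\,d\vol_0+2\nu(M)\le C\big(r+\eps r^{(1-m)/2}\big)\le C\eps^{2/(m+1)} .
\]

(ii) Let $r=\eps^{1/m}$, $G=S\cap\{I_r\le r\}$ and $W=\Phi^{-1}(G)$. By \eqref{eq:h2}, $\vol_0(M\setminus G)\le C\eps$ and $h_r\le Cr$ on $G$. Hence $\vol(N\setminus W)\le C\eps$, the set $G=\Phi(W)$ is $Cr$-dense, and $\dis(\Phi|_W)\le Cr$. The claim follows because $F$ is within $C\eps$ of $\Phi$.

(iii) Define $r$ by $r^{m-m/p}=\eps$, noting that $m-m/p>1$. Let $x_1,x_2\in M$. Averaging \eqref{eq:h2} over the $d_0$-ball $B(x_i,r)$, we find regular values $q_i\in B(x_i,r)$ with
\[
h_r(q_i)\le C(r+\eps r^{1-m})\le Cr^{1-m/p}.
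\]
Theorem~\ref{thm:key} gives points $y_i\in\Phi^{-1}(q_i)$ with $d_g(y_1,y_2)\le d_0(x_1,x_2)+Cr^{1-m/p}$. Since $\Phi$ is within $C\eps$ of the identity, $d_0(x_i,y_i)\le2r$. Lemma~\ref{lem:stein} and Chebyshev's inequality give $d_g(x_i,y_i)\le Cr^{1-m/p}$. Therefore
\[
d_0-\eps\le d_g\le d_0+Cr^{1-m/p}=d_0+C\eps^\vartheta .
\]

The exponents are optimal by Examples~\ref{ex:GHrate} and~\ref{ex:lens}.
\end{proof}

We pass to continuous $g_0$ by approximation. This is the purpose of the parameter $\kappa$ in Theorem~\ref{thm:key}.

\begin{prop}\label{prop:seq}
Assume {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:iff}. For large $j$ there are smooth maps $\Phi_j:M_j\to M_0$ of degree one with $|d\Phi_j|\le m$, and Borel sets $G_j\subset M$ with preimages $W_j=\Phi_j^{-1}(G_j)$, such that
\begin{gather*}
\sup d_0(\Phi_j,F_j)\to0,\qquad|\Phi_{j\#}\vol_j-\vol_0|(M)\to0,\\
\vol_0(M\setminus G_j)\to0,\qquad\dis(\Phi_j|_{W_j})\to0 .
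\end{gather*}
In particular $\vol(M_j)\to\vol(M_0)$ and $\vol_j(M_j\setminus W_j)\to0$.
\end{prop}

\begin{proof}
For small $\theta>0$ choose a smooth metric $g^\theta$ with $g^\theta\le g_0\le(1+\theta)^2g^\theta$. The maps $F_j$ are $\eps_j$-short for every $g^\theta$. Apply Proposition~\ref{prop:straight} to $g^{\theta_j}$, where $\theta_j\to0$ slowly enough. This gives maps $\Phi_j$ with $\sup d_0(\Phi_j,F_j)\to0$ and $|d\Phi_j|^2\le m+o(1)$ with respect to $g_0$. They are $o(1)$-short. Lemma~\ref{lem:measure} gives $\nu_j$ and $S_j$ with $\nu_j(M)\to0$, and hence the convergence of the measures.

Now fix $\theta$ with $\kappa=(1+\theta)^m-1\le1$. We have $\Phi_{j\#}\vol_j\le(1+\kappa)\vol_{g^\theta}+\nu_j$. So for fixed small $r$ and large $j$, Theorem~\ref{thm:key} applies to $\Phi_j:M_j\to(M,g^\theta)$, with a constant $C_\theta$. Fix $r$ with $C_\theta r\le\theta$. By \eqref{eq:h1}, the complement of $S_j\cap\{h_r\le2r\}$ has volume tending to zero. For $x,y$ in the preimage of this set,
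\[
-o(1)\le d_j(x,y)-d_0(\Phi_j(x),\Phi_j(y))\le2\kappa\diam(M_0)+4\theta .
\]
The right side tends to zero with $\theta$, so a diagonal choice of these sets gives $G_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (a) and (b), and take $\Phi_j$ and $W_j$ from Proposition~\ref{prop:seq}. Apply Lemma~\ref{lem:flat} with $H=\dis(\Phi_j|_{W_j})$ on $W_j$ and $H=\infty$ elsewhere. This gives $M_j\VFto M_0$.

Assume (c) as well. For each $r>0$ and large $j$, every ball of radius $r$ in $M_j$ meets $W_j$. Hence $\dis\Phi_j\le\dis(\Phi_j|_{W_j})+2(m+1)r$, and so $\dis\Phi_j\to0$. The maps $\Phi_j$ are onto and $\Phi_{j\#}\vol_j\to\vol_0$. Thus $M_j\mGHto M_0$.

Conversely, assume both kinds of convergence, and let $f_j:M_j\to M_0$ realize the mGH convergence. Condition (b) is immediate. For (c), take any points $x_j\in M_j$ along any subsequence. Passing to a further subsequence, $f_j(x_j)\to q$. Then $B(x_j,r)\supset f_j^{-1}(B(q,r/2))$ for large $j$, so
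\[
\liminf\vol_j(B(x_j,r))\ge\vol_0(B(q,r/2))>0 .
\]

It remains to prove (a). Embed $M_j$ and $M_0$ in spaces $Z_j$ with $d_F^{Z_j}(M_j,M_0)\to0$. By Lemma~\ref{lem:near} and a finite atlas, the functions $\min\{1,\dist(\cdot,M_j)\}$ tend to zero in $L^1(M_0)$. They are $1$-Lipschitz, so they tend to zero uniformly. Thus nearest point maps $n_j:M_0\to M_j$ move points by $o(1)$, and $\dis(f_j\circ n_j)\to0$. By the Arzel\`a-Ascoli argument, every subsequence of $f_j\circ n_j$ has a further subsequence converging uniformly to a distance preserving self-map of $M_0$. Such a map is onto, because $M_0$ is compact. So $f_j(n_j(M_0))$ is $o(1)$-dense in $M_0$, and $n_j(M_0)$ is $o(1)$-dense in $M_j$. It follows that $M_j$ lies within $o(1)$ of $M_0$ in $Z_j$.

Fix a smooth embedding $\iota:M\to\R^n$, and the projection $\Pi$ from a tubular neighborhood to $M$. Extend $\iota$ to uniformly Lipschitz maps $\iota_j:Z_j\to\R^n$. For large $j$, the map $F_j=\Pi\circ\iota_j|_{M_j}$ is defined and moves points by $o(1)$ in $Z_j$. It is therefore $o(1)$-short. Let $\alpha$ be a compactly supported smooth $m$-form on $\R^n$ which agrees near $\iota(M)$ with the pullback by $\Pi$ of a form of integral one. Applying \eqref{eq:test} to each term of $\alpha$,
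\[
\deg F_j=\int_{M_j}\iota_j^*\alpha\longrightarrow\int_M\iota^*\alpha=1 .
\]
So $\deg F_j=1$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $A_j(T)$ be the integral in \eqref{eq:U}, and let
\[
\mu_j(r)=\sup\{d_j(x,y):d_0(x,y)\le r\}.
\]
Lemma~\ref{lem:stein} gives $\mu_j(r)\le CTr+CA_j(T)$ for every $T$. Hence
\begin{equation}\label{eq:equi}
\lim_{r\to0}\limsup_{j\to\infty}\mu_j(r)=0 .
\end{equation}
Applying \eqref{eq:L} on a finite $r$-dense set of pairs, we get $\sup(d_0-d_j)\le2r+2\mu_j(r)+o(1)$. So the identity maps $M_j\to M_0$ are $o(1)$-short, and (a) holds.

If $g_j\to g_0$ in measure, then the densities $d\vol_j/d\vol_0$ tend to $1$ in measure. They are bounded by $\Lambda_{g_j}^m$, and Minkowski's inequality gives
\[
\int_{\{\Lambda_{g_j}>2T\}}\Lambda_{g_j}^m\,d\vol_0\le2^m\int_M(\Lambda_{g_j}-T)_+^m\,d\vol_0\le2^mA_j(T)^m .
\]
Together with bounded convergence on the rest of $M$, this gives (b). So (b) holds under either hypothesis, and $M_j\VFto M_0$ by Theorem~\ref{thm:iff}.

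Finally, apply Proposition~\ref{prop:seq} with $F_j$ the identity. The sets $G_j=\Phi_j(W_j)$ are $o(1)$-dense in $M_0$, and $\Phi_j$ tends uniformly to the identity. Hence $W_j$ is $o(1)$-dense for $d_0$, and $\sup_{W_j\times W_j}|d_j-d_0|\to0$. By \eqref{eq:equi}, $d_j\to d_0$ uniformly on $M\times M$. Since $\Phi_{j\#}\vol_j\to\vol_0$, we also have $\vol_j\to\vol_0$ weakly. So the identity maps realize $M_j\mGHto M_0$.
\end{proof}

\end{document}
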